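\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\title{A short proof of the absence of a mobility edge\\ on tree graphs at weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aizenman and Warzel showed that the Anderson model on a regular tree, with a weak bounded potential, has purely absolutely continuous spectrum near its spectral edges. We give short self-contained proofs of their edge bound on the Lyapunov exponent and of the delocalization criterion to which it is applied. Each follows from a bound on a negative moment of the transfer matrix along a single path.
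\end{abstract}

\section{Introduction}

Near the edge of the spectrum of a random Schr\"odinger operator the density of states is very small, and one ordinarily expects localization there. Aizenman and Warzel \cite{AW11} found that on a tree of branching number $K$ this expectation fails at weak disorder. Their argument has two parts. The first is a criterion: within the spectrum, states are extended wherever a Lyapunov exponent is smaller than $\log K$. The second, which is the main theorem of \cite{AW11}, verifies this inequality near the spectral edges. The detailed proofs are in \cite{AW13}.

This note gives simpler proofs of both parts. Along a path in the tree the side branches act as independent additions to the potential. The transfer matrix $M_n$ over $n$ steps is therefore a product of independent, identically distributed (\emph{iid}) $2\times2$ matrices. We show that
\[
\E\|M_n\|^{-2}\le K^{-n}\qquad\text{and}\qquad \E\|M_n\|^{-1}\le K^{-n},
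\]
the first at all energies in the upper half plane, and the second at almost every energy in the spectrum at which the Green function is real.

The first inequality gives the edge bound through one application of the resolvent identity. This replaces the truncation of the tree, the estimate on low eigenvalues of the truncated operator, and the control of exceptional events in \cite{AW11,AW13}. The second inequality gives the criterion. As in \cite{AW13}, it comes from resonances with distant sites. Here, however, they are counted at a fixed distance, and only at sites where the Green function has an exceptionally large imaginary part. Such sites occur independently, so the second-moment analysis of correlated resonances is not needed. Neither proof uses the free energy function of \cite{AW13}.

\section{The basic model}

Let $\mathcal T$ be the tree with root $0$ in which each site has $K\ge2$ forward neighbors, and let $|x|$ be the distance from $x$ to the root. We consider
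\begin{equation}\label{eq:H}
H_\lambda=T+\lambda V\quad\text{on }\ell^2(\mathcal T),\qquad\lambda>0,
\end{equation}
where $T$ is the adjacency operator. Throughout, the $V_x$ are \emph{iid} with a bounded density $\rho$. This is weaker than the standing assumption of \cite{AW11}, called $M$-regularity, which requires $\rho(v)\le \frac{b}{2\nu}\int_{v-\nu}^{v+\nu}\rho$ for all $\nu\in(0,1]$ and so implies $\rho\le b/2$.

The spectrum of $H_\lambda$ is almost surely
\[
\sigma_\lambda=[-2\sqrt K,2\sqrt K]+\lambda\supp\rho .
\]
For $\supp\rho=[-1,1]$ this is $[E_\lambda,-E_\lambda]$, with $E_\lambda=-(2\sqrt K+\lambda)$. The same holds on the homogeneous tree of degree $K+1$.

For $z$ in the upper half plane $\C^+$ let $G(x,y;z)=\langle x|(H_\lambda-z)^{-1}|y\rangle$. Let $\Gamma_x(z)$ be the diagonal Green function at $x$ of the restriction of $H_\lambda$ to the subtree rooted at $x$. All $\Gamma_x$ have the same law, and the resolvent identity gives the familiar relations \cite{AAT,Klein}
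\begin{equation}\label{eq:rec}
\frac1{\Gamma_x}=\lambda V_x-z-\sum_{y\in N_x}\Gamma_y,
\qquad
G(0,x)=(-1)^{|x|}\prod_{y\in[0,x]}\Gamma_y .
\end{equation}
Here $N_x$ is the set of forward neighbors of $x$, and $[0,x]$ is the path from $0$ to $x$. Since $\rho$ is bounded, for $0<s<1$ one has the basic fractional moment bound \cite{AM}
\begin{equation}\label{eq:fm}
\E|\Gamma_x(z)|^s\le C_s:=\sup_{w\in\C}\E|\lambda V_0-w|^{-s}<\infty .
\end{equation}

An analytic map of $\C^+$ into itself has finite boundary values almost everywhere. By Fubini's theorem, at almost every $E$ all the limits $\Gamma_x(E+i0)$ exist and are finite almost surely. We call such energies \emph{regular}. At a regular energy the limits are nonzero, by \eqref{eq:rec}, and \eqref{eq:rec} and \eqref{eq:fm} remain valid at $z=E+i0$.

\section{The phase diagram}

The study of this model goes back to Abou-Chacra, Anderson and Thouless \cite{AAT}, who located the transition by testing real solutions of \eqref{eq:rec} for stability under a small imaginary part. Localization at strong disorder was proved in \cite{AM}. Klein \cite{Klein} proved that absolutely continuous (\emph{ac}) spectrum persists at weak disorder inside $(-2\sqrt K,2\sqrt K)$. Other approaches to that regime are in \cite{ASW,FHS}, and short proofs appeared recently in \cite{JLW,JL}. These results do not reach the edges $\pm E_\lambda$.

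The edges were treated in \cite{AW11,AW13} for $\lambda<(\sqrt K-1)^2/2$, and the resonance method was developed further in \cite{AW16}. Drogin and Smart \cite{DS} have since shown, for bounded potentials with a regular density, that the whole spectrum is \emph{ac} when $\lambda$ is sufficiently small. Their threshold depends on the regularity constant of the density, and their proof takes the criterion of \cite{AW13} as an input.

\section{The main result}

The Lyapunov exponent is defined on the rooted tree by
\[
L_\lambda(z)=-\E\log|\Gamma_0(z)|,\qquad
L_\lambda(E)=\limsup_{\eta\downarrow0}L_\lambda(E+i\eta).
\]
This agrees with the definition in \cite{AW11} wherever the limit exists. Without disorder, \eqref{eq:rec} is a quadratic equation, and
\begin{equation}\label{eq:L0}
L_0(E)=\log\frac{|E|+\sqrt{E^2-4K}}2\qquad\text{for }|E|\ge2\sqrt K .
\end{equation}
This increases with $|E|$, starting from $\log\sqrt K$, and equals $\log K$ at $|E|=K+1$.

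The following statements contain Theorem 1, Theorem 2 and Corollary 2 of \cite{AW11}.

\begin{theorem}\label{thm:crit}
At almost every $E\in\sigma_\lambda$ with $L_\lambda(E)<\log K$, almost surely
\begin{equation}\label{eq:ac}
\Im G(x,x;E+i0)>0\quad\text{for all }x ,
\end{equation}
both on the rooted and on the homogeneous tree.
\end{theorem}

\begin{theorem}\label{thm:edge}
Let the potential take values in $[-1,1]$. For each $\lambda>0$ there are $s\in(0,1)$ and $C<\infty$ such that, for either edge $E_*=\pm E_\lambda$ and all $z\in\C^+$ with $|z-E_*|\le1$,
\begin{equation}\label{eq:edge}
L_\lambda(z)\le L_0(2\sqrt K+2\lambda)+C|z-E_*|^s .
\end{equation}
If $\lambda<\Delta_K:=(\sqrt K-1)^2/2$, then there is $\delta(\lambda)>0$ such that $L_\lambda(E)<\log K$ for all $E$ with
\begin{equation}\label{eq:range}
|E_\lambda|-\delta(\lambda)<|E|<K+1-\lambda .
\end{equation}
\end{theorem}

The condition $\lambda<\Delta_K$ says exactly that $|E_\lambda|<K+1-\lambda$, so \eqref{eq:range} includes a neighborhood of each edge. In \cite{AW11} the range is printed without an upper limit. One is needed, because $L_\lambda(E)\ge\log K$ for $|E|\ge K+1+\lambda$, by \eqref{eq:mono} below. This concerns only energies outside the spectrum.

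\begin{corollary}\label{cor}
If $\supp\rho=[-1,1]$ and $0<\lambda<\Delta_K$, then on either tree the spectrum of $H_\lambda$ in $I=\{E:\ |E_\lambda|-\delta(\lambda)<|E|\le|E_\lambda|\}$ is almost surely purely absolutely continuous.
\end{corollary}

\begin{proof}
This is the standard argument, which \cite{AW11,AW13} attribute to a remark of Shamis. Write $G(x,x;z)=(\lambda V_x-\Sigma_x(z))^{-1}$, where $\Sigma_x$ does not depend on $V_x$. Let $Z$ be the set of $E\in I$ at which $\Sigma_x(E+i\eta)$ has no limit in $\C^+$. It does not depend on $V_x$, and by the two theorems and Fubini's theorem it almost surely has Lebesgue measure $|Z|=0$. The singular part of the spectral measure $\mu_x$ of $|x\rangle$ is carried by the energies at which $\Im G(x,x;E+i\eta)\to\infty$. Within $I$ it is therefore carried by $Z$. The spectral averaging identity $\int_\R\mu_x(Z)\,dV_x=|Z|/\lambda$ \cite{SW} shows that $\mu_x(Z)=0$ almost surely, for each $x$.
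\end{proof}

\section{Transfer matrices along a path}

Fix a path $0=x_0,x_1,\dots$ leading away from the root, and set
\[
a_k=\lambda V_{x_k}-z-\sum_{y\in N_{x_k}\setminus\{x_{k+1}\}}\Gamma_y,
\qquad b_k=\frac1{\Gamma_{x_k}},
\]
\[
A(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad M_n=A(a_0)\cdots A(a_{n-1}).
\]
The variables $a_0,\dots,a_{n-1},b_n$ depend on disjoint sets of sites, and the $a_k$ are \emph{iid}. The recursion reads $b_k=a_k-1/b_{k+1}$, and hence
\begin{equation}\label{eq:M}
M_n\binom{b_n}1=b_1\cdots b_n\binom{b_0}1 .
\end{equation}
By \eqref{eq:rec}, the first component of this vector is $\pm1/G(0,x_n)$.

We use the Euclidean norm and its operator norm. Constants $C$ and $c$ may change from line to line. They depend on $K,\lambda,\rho,s$, and in the proof of Theorem~\ref{thm:crit} also on $E$, but never on $n$.

The next two lemmas take the place of the Green function estimates in \cite[Thm.~3.2]{AW13}. Those also combine square summability with supermultiplicativity. For matrix norms the latter is automatic.

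\begin{lemma}\label{lem:two}
For all $z\in\C^+$ and $n\ge0$ one has $\E\|M_n\|^{-2}\le K^{-n}$.
\end{lemma}

\begin{proof}
Let $\eta=\Im z$ and $m_n=K^n\E\|M_n\|^{-2}$. Dividing \eqref{eq:M} by $b_n$ and using $|\Gamma_{x_n}|\le1/\eta$, we get $\|M_n\|^{-2}\le(1+\eta^{-2})|G(0,x_{n-1})|^2$ for $n\ge1$. Since $\sum_x|G(0,x)|^2\le\eta^{-2}$, the sequence $m_n$ is bounded. But $M_{nk}$ is a product of $k$ independent copies of $M_n$, so $m_{nk}\ge m_n^k$ for all $k$. Hence $m_n\le1$.
\end{proof}

\begin{lemma}\label{lem:av}
Let $0<s<1$. Uniformly in $w\in\C$ and in nonzero complex $1\times2$ or $2\times2$ matrices $B$, the variable $b=\lambda V_0-w$ satisfies
\[
\E\left[\left(\frac{\|B\|}{(1+|b|)\,\big\|B\binom b1\big\|}\right)^{s}\,\right]\le C .
\]
\end{lemma}

\begin{proof}
Let $(p,q)$ be the longest row of $B$. Then $\|B\binom b1\|\ge|pb+q|$ and
\[
\|B\|/\sqrt2\le|p|+|q|\le|pb+q|+(1+|b|)|p| .
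\]
So the ratio is at most $\sqrt2\,(1+|b+q/p|^{-1})$, the last term being absent if $p=0$. Now use the definition of $C_s$ in \eqref{eq:fm}.
\end{proof}

\section{Proof of Theorem 2}

Conjugation by $(-1)^{|x|}$ turns $T+\lambda V$ into $-(T-\lambda V)$, so it suffices to treat the lower edge. We compare $z\in\C^+$, $|z-E_\lambda|\le1$, with a real energy $E<E_\lambda$. The constants will not depend on $z$ or $E$.

\medskip\noindent
1.\ \emph{Below the spectrum.} As in \cite{AW11}, we invert the operator inequalities $0<T-\lambda-E\le H_\lambda-E\le T+\lambda-E$ to obtain
\begin{equation}\label{eq:mono}
e^{-L_0(|E|+\lambda)}\le\Gamma_x(E)\le e^{-L_0(|E|-\lambda)}\le K^{-1/2}.
\end{equation}
Inserting the last bound into \eqref{eq:rec} improves it to
\begin{equation}\label{eq:theta}
\Gamma_x(E)\le\theta_x:=\frac1{\sqrt K+\lambda(1+V_x)},
\qquad\text{where}\quad\kappa:=\E\,\theta_x^2<\frac1K .
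\end{equation}
Since $K(\kappa/K)^{1/2}<1$, we can fix $s\in(0,1)$ with
\begin{equation}\label{eq:s}
K(\kappa/K)^{s/2}<1 .
\end{equation}

\noindent
2.\ \emph{Averaging over the ends of a path.} Let $x=x_{n+1}$ with $n\ge0$, and let $M'=A(a_1)\cdots A(a_n)$, which has the law of $M_n$. By \eqref{eq:M},
\[
|G(0,x;z)|^{-1}=|a_0\xi_1-\xi_2|,\qquad \xi=M'\binom{b_{n+1}}1 .
\]
Each of $a_0$ and $b_{n+1}$ has the form $b=\lambda V_y-w$, with $w$ independent of $V_y$ and $\E|w|^s\le|z|^s+KC_s$. As $1+|b|\le1+\lambda+|w|$, Lemma~\ref{lem:av} gives $\E\|B\binom b1\|^{-s}\le C\|B\|^{-s}$ for each fixed $B$. Apply this first to $a_0$, with $B=(\xi_1,-\xi_2)$, and then to $b_{n+1}$, with $B=M'$. The average over these two variables thus satisfies
\begin{equation}\label{eq:ends}
\E_{a_0,b_{n+1}}|G(0,x;z)|^s\le C\|M'\|^{-s}.
\end{equation}
By \eqref{eq:rec} and \eqref{eq:theta}, $|G(0,x;E)|\le\Theta:=\theta_{x_1}\cdots\theta_{x_n}$. The pair $(M',\Theta)$ is independent of $(a_0,b_{n+1})$. Hence H\"older's inequality and Lemma~\ref{lem:two} give
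\begin{equation}\label{eq:prod}
\E|G(0,x;z)G(0,x;E)|^s\le C\big(\E\|M'\|^{-2}\big)^{s/2}\big(\E\,\Theta^2\big)^{s/2}\le C(\kappa/K)^{ns/2}.
\end{equation}

\noindent
3.\ \emph{The resolvent identity.} Let $D_y=\Gamma_y(z)-\Gamma_y(E)$. Then
\[
D_0=(z-E)\sum_xG(0,x;z)\,G(0,x;E).
\]
Use $|\sum_j t_j|^s\le\sum_j|t_j|^s$, with \eqref{eq:fm} for $x=0$ and \eqref{eq:prod} for the other terms. By \eqref{eq:s},
\[
\E|D_0|^s\le C|z-E|^s\Big(1+\sum_{n\ge0}K^{n+1}(\kappa/K)^{ns/2}\Big)\le C|z-E|^s .
\]

\noindent
4.\ \emph{Conclusion.} By \eqref{eq:rec} and $0<\Gamma_0(E)\le1$,
\[
\left|\frac{\Gamma_0(E)}{\Gamma_0(z)}\right|\le1+|z-E|+\sum_{y\in N_0}|D_y| .
\]
Take logarithms and expectations, using $\log(1+t)\le t^s/s$. With Step 3 and \eqref{eq:mono} this yields
\[
L_\lambda(z)\le L_\lambda(E)+C|z-E|^s\le L_0(|E|+\lambda)+C|z-E|^s ,
\]
and $E\uparrow E_\lambda$ gives \eqref{eq:edge}. If $\lambda<\Delta_K$, then $L_0(2\sqrt K+2\lambda)<\log K$ by \eqref{eq:L0}, so $L_\lambda<\log K$ on an interval around $E_\lambda$. For $|E_\lambda|<|E|<K+1-\lambda$ the same inequality follows directly from \eqref{eq:mono}. \qed

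\section{Proof of Theorem 1}

All but countably many $E\in\sigma_\lambda$ satisfy $\dist(E,\lambda\supp\rho)<2\sqrt K$. Fix a regular energy with this property and with $L_\lambda(E)<\log K$. Unless stated otherwise, all quantities are evaluated at $E+i0$.

We begin with the zero-one law of \cite[Lemma~4.1]{AW13}. Since $\Im\Gamma_0=|\Gamma_0|^2\sum_{y\in N_0}\Im\Gamma_y$, the probability $r=\Prob(\Im\Gamma_0=0)$ obeys $r=r^K$, and so it is $0$ or $1$. On either tree, $-1/G(x,x;z)$ is the sum of $z-\lambda V_x$ and the diagonal Green functions of the branches attached at $x$. These lie in $\C^+$, and at least one is a copy of $\Gamma_0$. The sum almost surely has a finite boundary value, once another null set of energies is discarded. Thus $r=0$ implies \eqref{eq:ac}.

Suppose from now on that $r=1$. Then all $\Gamma_x$ are real and $M_n\in SL(2,\R)$. We reach a contradiction by estimating from both sides
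\[
P_n:=\inf_{u\in\R^2,\ \|u\|=1}\Prob\big(\|M_nu\|<1\big).
\]

\noindent
1.\ \emph{The upper bound $P_n\le K^{-n}$.} Return to $z=E+i\eta$ with $\eta>0$. For $u\in\C^2$ let $J(u)=\Im(\bar u_1u_2)$ be the current, and set
\[
u_x=\frac1{\sqrt{1+|\Gamma_x|^2}}\binom1{\Gamma_x},\qquad
Y_x=J(u_x)=\frac{\Im\Gamma_x}{1+|\Gamma_x|^2}>0 .
\]
For $|x|=n$ let $M^x$ be the matrix $M_n$ of the path to $x$, and let $R_x(\eta)=\|M^xu_x\|$. By \eqref{eq:M}, $M^xu_x$ is a multiple of the unit vector at the root. Moreover $J(A(a)u)=J(u)-|u_1|^2\Im a$, and $\Im a_k<0$. Therefore
\begin{equation}\label{eq:current}
R_x(\eta)^2\,Y_0=J(M^xu_x)\ge Y_x .
\end{equation}

As a function of $V_0$, the quantity $Y_0=|\Im b_0|/(1+|b_0|^2)$ takes each value at most twice, so its law has no atoms. Given $\varepsilon\in(0,1)$, we may thus choose $t=t(\eta)$ with $\Prob(Y_0>t)=\varepsilon$. By \eqref{eq:current}, each of the events
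\[
F_x=\{Y_x>t,\ R_x(\eta)<1\},\qquad|x|=n,
\]
implies $Y_0>t$. The $Y_x$ with $|x|=n$ are independent copies of $Y_0$, so $\Prob(F_x\cap F_y)\le\varepsilon^2$ for $x\ne y$. By inclusion-exclusion,
\begin{equation}\label{eq:incl}
\varepsilon\ge\sum_{|x|=n}\Prob(F_x)-K^{2n}\varepsilon^2 .
\end{equation}

As $\eta\downarrow0$, $R_x(\eta)$ converges almost surely to $R_x(0)=\|M^x(E+i0)\,u_x(E+i0)\|$. The event $\{Y_x>t\}$ and the real unit vector $u_x(E+i0)$ are determined by the potential in the subtree rooted at $x$, of which $M^x(E+i0)$ is independent. Conditioning on that subtree gives $\Prob(Y_x>t,\ R_x(0)<1)\ge\varepsilon P_n$, and hence
\[
\Prob(F_x)\ge\varepsilon P_n-\Prob\big(R_x(0)<1\le R_x(\eta)\big).
\]
The last term vanishes as $\eta\downarrow0$. So \eqref{eq:incl} yields $1\ge K^nP_n-K^{2n}\varepsilon$, and we let $\varepsilon\downarrow0$.

\medskip\noindent
2.\ \emph{The $a_k$ have an almost everywhere positive density.} This is where we use that $E$ lies in the spectrum. The set of $v\in\supp\rho$ with $|\lambda v-E|<2\sqrt K$ has positive probability and is therefore uncountable. Choose $v$ in it so that $\lambda v-E=2\sqrt K\cos\alpha$ with $\alpha/\pi$ irrational. The M\"obius map
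\[
\phi(w)=\frac1{\lambda v-E-Kw}
\]
of the circle $\R\cup\{\infty\}$ is conjugate to the rotation by $2\alpha$, so all its forward orbits are dense. Let $S$ be the support of the law of $\Gamma_0$ in this circle. It is the closure of $S\cap\R$. For $w\in S\cap\R$, there is positive probability that $V_0$ is as close as we wish to $v$, and all $\Gamma_y$ with $y\in N_0$ to $w$. By \eqref{eq:rec}, $\phi(w)\in S$. Hence $\phi(S)\subset S$, and $S$ is the whole circle.

Since $K\ge2$, it follows that $a_0=\lambda V_0-W$, with $W$ independent of $V_0$ and of full support in $\R$. In particular $a_0$ has a density. If $Q\subset\R$ has positive Lebesgue measure, the function $w\mapsto\Prob(\lambda V_0-w\in Q)$ is not identically zero. It is continuous, being the convolution of an integrable and a bounded function. Thus $\Prob(a_0\in Q)>0$, as claimed.

\medskip\noindent
3.\ \emph{The lower bound $P_{n+6}\ge c\,\E\|M_n\|^{-1}$.} We use the smoothing effect of a few transfer matrices, a device familiar from one dimension (see e.g.\ \cite{Drogin}). The map
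\[
(a,a',a'')\mapsto A(a)A(a')A(a'')=\begin{pmatrix}aa'a''-a-a''&1-aa'\\a'a''-1&-a'\end{pmatrix}
\]
is a diffeomorphism from $\{a'\ne0\}$ onto $\{g\in SL(2,\R):g_{22}\ne0\}$. By Step 2, $M_3$ therefore has an almost everywhere positive density $h$ with respect to Haar measure. The density $h*h$ of $M_6$ is at least $h*\min(h,1)$, which is continuous and everywhere positive. So the law of $M_6$ dominates $c\,\nu$ for some $c>0$, where $\nu$ is normalized Haar measure on the compact set $\{\|g\|\le3\}$.

The measure $\nu$ is invariant under rotations on both sides. If $g$ has law $\nu$ and $u$ is a unit vector, the law of $gu$ is thus independent of $u$, and its direction is uniform and independent of its length. The length is less than $1/2$ with positive probability.

Now fix $M\in SL(2,\R)$. A unit vector $e$ at angle $\varphi$ to the most contracted direction of $M$ satisfies $\|Me\|\le\|M\|^{-1}+\|M\|\,|\sin\varphi|$. This is at most $2$ when $|\sin\varphi|\le\|M\|^{-1}$, which for uniform $\varphi$ has probability at least $\frac2\pi\|M\|^{-1}$. Consequently
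\[
\Prob\big(\|MM_6u\|<1\big)\ge c\,\|M\|^{-1},
\]
with $c>0$ independent of $M$ and $u$. The claim follows because $M_{n+6}$ is $M_n$ times an independent copy of $M_6$.

\medskip\noindent
4.\ \emph{Conclusion.} By Steps 1 and 3 the sequence $K^n\E\|M_n\|^{-1}$ is bounded. It is supermultiplicative, so as in Lemma~\ref{lem:two}
\begin{equation}\label{eq:one}
\E\|M_n\|^{-1}\le K^{-n}.
\end{equation}
By Jensen's inequality, $\E\log\|M_n\|\ge n\log K$.

On the other hand, \eqref{eq:fm} makes the negative part of $\log|b_0(E+i\eta)|$ uniformly integrable. With Fatou's lemma for the positive part, it follows that $\log|b_0|$ is integrable at $E+i0$, and that $\E\log|b_0|\le L_\lambda(E)$. Apply Lemma~\ref{lem:av} with $s=1/2$, $B=M_n$ and $b=b_n$, conditioning on all potentials except $V_{x_n}$. By Jensen's inequality and \eqref{eq:M},
\[
\E\log\|M_n\|\le C+\E\log(1+|b_n|)+\E\log\Big\|M_n\binom{b_n}1\Big\|\le C+nL_\lambda(E).
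\]
Letting $n\to\infty$ gives $L_\lambda(E)\ge\log K$, a contradiction. \qed

\section{Discussion}

The two moment bounds account for the two decay rates that govern the phase diagram. Square summability alone forces decay at the rate $\log\sqrt K$. At the spectral edge the disorder makes the decay strictly faster, and this margin makes the sum in the resolvent identity converge. Absence of current at an energy in the spectrum would force the larger rate $\log K$, and for $\lambda<\Delta_K$ the exponent near the edge stays below it.

The bound \eqref{eq:one} contains more than the Lyapunov criterion. For bounded potentials the derivation of \eqref{eq:ends} applies also at $z=E+i0$, for any regular $E$. So at almost every $E\in\sigma_\lambda$ at which $\Gamma_0$ is real,
\[
\E|G(0,x;E+i0)|^s\le CK^{-s|x|}\qquad\text{for each }s\in(0,1).
\]
This gives, for bounded potentials, the sharper large-deviation criterion of \cite[Thm.~2.5]{AW13}, which was proved there for densities that are bounded below on every compact set.

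The argument does not determine whether the entire spectrum is \emph{ac} for all $\lambda<\Delta_K$. By Theorem~\ref{thm:crit}, it would suffice to show that $L_\lambda<\log K$ throughout $\sigma_\lambda$, as was done in \cite{DS} for sufficiently small $\lambda$.

\end{document}
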